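\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mJ}{\mathbb{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\St}{\mathrm{St}}

\title{Spherical harmonics and integration on Stiefel supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

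\begin{document}
\maketitle

\begin{abstract}
The Pizzetti integral is known to be the only integration over the supersphere that is invariant under $SO(m)\times Sp(2n)$ and makes spherical harmonics of different degree orthogonal. We show that the invariance hypothesis is redundant, and that orthogonality alone determines the integral on every Stiefel supermanifold $OSp(m|2n)/OSp(m-k|2n-2l)$, from the supersphere up to the supergroup itself. No condition on the superdimension is needed. The integral is given in closed form as a series of zonal polynomials in the Laplace operators, which includes a Weingarten formula for $OSp(m|2n)$. We also count the integrations invariant under $O(m)\times Sp(2n)$, and find exactly when the Fischer decomposition holds in several supervector variables.
\end{abstract}

\noindent
\textbf{Mathematics Subject Classification:} 58C50, 17B10, 33C55

\section{Introduction}

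In a superspace with $m$ commuting and $2n$ anti-commuting co-ordinates, much of harmonic analysis depends only on the superdimension $M=m-2n$. An example is Pizzetti's formula, which expresses the integral of a polynomial over the unit sphere through powers of the Laplace operator. De Bie and Sommen \cite{DS} used it to define integration over the supersphere. De Bie, Eelbode and Sommen \cite{DES} then showed, for $M\notin\{0,-2,-4,\ldots\}$, that the $SO(m)\times Sp(2n)$-invariant integrations over the supersphere form a space of dimension $n+1$. Their main theorem says that, within this space, orthogonality of spherical harmonics of different degree selects the Pizzetti integral.

The condition on $M$ was removed in \cite{CDS}, with the invariance kept as a hypothesis. Coulembier \cite{Cou} proved that $\osp(m|2n)$-invariance characterizes the same integral. These results concern one vector variable. For several variables the sphere is replaced by a Stiefel manifold. In the purely bosonic case Pizzetti formulae for Stiefel manifolds were studied in \cite{CK,DER}, and the underlying expansion in zonal polynomials goes back to James \cite{James}. In the super case there are general existence and uniqueness results for \emph{invariant} integrals \cite{AH,SZ}, and Coulembier and Zhang \cite{CZ} wrote the invariant integral on $OSp(m|2n)$ as a Berezin integral in suitable co-ordinates.

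In this paper we treat frames of $k$ even and $2l$ odd supervectors, for all values of $m$, $n$, $k$ and $l$. The main result is theorem \ref{main}. It considers linear functionals on polynomials that respect the equations of the Stiefel supermanifold, with no symmetry assumed. Those for which harmonics of different degree are orthogonal turn out to be precisely the multiples of one explicit Pizzetti integral. The theorem of \cite{DES} and its extension in \cite{CDS} follow from the case $(k,l)=(1,0)$, and even there a hypothesis is removed. The case $(k,l)=(m,n)$ gives a closed formula for the integral of any monomial over $OSp(m|2n)$.

The proof in \cite{DES} rests on the Fischer decomposition. We determine the exact range of this decomposition in several variables (theorem \ref{fischer}), and see that it fails in a large range, which includes positive values of $M$. So a different argument is required. For uniqueness we use only products of bosonic harmonics with polynomials in half of the fermionic co-ordinates. For existence we start from the orthogonal Weingarten function \cite{CS,CM}, with the dimension as a parameter. For the classical groups its poles cancel in the integration formula. In superspace they need not cancel, and the integral is the leading Laurent coefficient at $M$.

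The plan is as follows. Sections \ref{sec:harm} and \ref{sec:action} introduce the harmonics and the groups acting on them. Section \ref{sec:fischer} settles the Fischer decomposition. In section \ref{sec:problem} we define integration and count the invariant integrations. The Pizzetti integral is constructed in section \ref{sec:pizzetti}, and section \ref{sec:unique} shows that orthogonality characterizes it.

\section{Harmonic analysis in several supervector variables}
\label{sec:harm}

We work over $\mC$; real functionals are covered by complexification. Tensor products, permutations of tensor factors and bilinear forms on tensor products obey the usual sign rule.

Let $V=\mC^{m|2n}$ and $U=\mC^{k|2l}\neq0$ carry even, non-degenerate, supersymmetric forms $(\cdot,\cdot)$. In $V$ we take an orthonormal even basis $v_1,\ldots,v_m$ and an odd basis $w_1,\ldots,w_n,w_1',\ldots,w_n'$, whose only non-zero products are $(w_j',w_j)=-(w_j,w_j')=1$. The tensor dual to the form is
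\[
\omega_V=\sum_{i=1}^m v_i\otimes v_i+\sum_{j=1}^n(w_j\otimes w_j'-w_j'\otimes w_j).
\]
It is supersymmetric, and its contraction equals $M=m-2n$. In $U$ we take a basis $u_a$ of the same kind, with parities $[a]$, and we put $g_{ab}=(u_a,u_b)$.

Our polynomials are the elements of the supersymmetric algebra
\[
\cP=S(V\otimes U)=\bigoplus_{d\geq0}\cP_d.
\]
It is generated by $x_{ia}=v_i\otimes u_a$, of parity $[a]$, and by $\theta_{ja}=w_j\otimes u_a$ and $\theta'_{ja}=w'_j\otimes u_a$, of parity $[a]+1$. For fixed $a$ these are the co-ordinates of one supervector. The inner products of the supervectors are
\[
Y_{ab}=Y^b_{ab}+Y^f_{ab},\qquad Y^b_{ab}=\sum_i x_{ia}x_{ib},\qquad
Y^f_{ab}=(-1)^{[a]}\sum_j(\theta_{ja}\theta'_{jb}-\theta'_{ja}\theta_{jb}),
\]
where the superscripts stand for bosonic and fermionic.

For $\xi\in V\otimes U$ let $\partial_\xi$ be the superderivation of $\cP$ with $\partial_\xi\xi'=(\xi,\xi')$ for $\xi'\in V\otimes U$. The assignment $\xi\mapsto\partial_\xi$ extends to an algebra morphism $f\mapsto\partial_f$ on $\cP$. The Laplace operators are
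\[
\Delta_{ab}=\partial_{Y_{ab}}=\Delta^b_{ab}+\Delta^f_{ab}.
\]
For $(k,l)=(1,0)$, the objects $x^2$ and $\Delta$ of \cite{DES} are $-Y_{11}$ and $-\Delta_{11}$, after a linear change of the odd variables.

\begin{definition}
The space of spherical harmonics of degree $d$ is
\[
\cH_d=\{h\in\cP_d\;|\;\Delta_{ab}h=0\mbox{ for all }a,b\}.
\]
We write $\cH=\bigoplus_d\cH_d$, and $\cJ=\bigoplus_d\cJ_d$ for the ideal generated by the $Y_{ab}$.
\end{definition}

The Fischer product $\langle f,h\rangle=(\partial_fh)(0)$ is non-degenerate on each $\cP_d$, and $\langle fY_{ab},h\rangle=\langle f,\Delta_{ab}h\rangle$. Hence $\cH_d$ is the orthogonal space of $\cJ_d$, and
\begin{equation}
\dim\cH_d+\dim\cJ_d=\dim\cP_d.
\label{dims}
\end{equation}

Let $\cP^b$ be the subalgebra generated by the $x_{ia}$, and put $\cH^b_d=\cH_d\cap\cP^b$. The following standard fact holds although some of the $x_{ia}$ may be odd.

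\begin{lemma}
\label{bosonic}
The space $\cP^b$ is spanned by products of polynomials in the $Y^b_{ab}$ with elements of the spaces $\cH_d^b$.
\end{lemma}

\begin{proof}
Give $\cP^b$ the positive definite Hermitian product for which the adjoint of $x_{ia}$ is $\partial/\partial x_{ia}$. The adjoints of the $Y^b_{ab}$ span the same space as the $\Delta^b_{ab}$. So $\cP^b_d=\cH^b_d\oplus\sum_{a,b}Y^b_{ab}\cP^b_{d-2}$, and we conclude by induction on $d$.
\end{proof}

\section{The orthosymplectic and symmetric group actions}
\label{sec:action}

The group $G_0=O(m)\times Sp(2n)$ and the Lie superalgebra $\fg=\osp(m|2n)=\fg_0\oplus\fg_1$ act on $V$. They act on $\cP$ by automorphisms and by superderivations respectively. The $Y_{ab}$ and the $\Delta_{ab}$ are invariant, so each $\cH_d$ is preserved. For $n\geq1$ the Lie superalgebra $\fg$ is simple \cite{Kac}.

The symmetric group $S_d$ acts on $V^{\otimes d}$ and on $U^{\otimes d}$. We write $S^\mu$ for its irreducible module labelled by the partition $\mu$, and a subscript $\mu$ for an isotypic component. Partitions are viewed as sets of boxes $(i,j)$, with $i$ the row and $j$ the column. Put
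\[
\Gamma(p|q)=\{(i,j)\;|\;i,j\geq1,\ \ i\leq p\mbox{ or }j\leq q\}.
\]
The \emph{hook theorem} \cite{BR} states that, for $|\mu|=d$, the module $S^\mu$ occurs in $(\mC^{p|q})^{\otimes d}$ if and only if $\mu\subset\Gamma(p|q)$.

Multiplication gives a surjection $V^{\otimes d}\otimes U^{\otimes d}\cong(V\otimes U)^{\otimes d}\to\cP_d$, denoted by $\zeta\mapsto[\zeta]$. It is constant on the orbits of the diagonal action of $S_d$ and bijective on the invariants. One has $Y_{ab}=[\omega_V\otimes(u_a\otimes u_b)]$ and
\begin{equation}
\langle[\zeta],[\zeta']\rangle=\sum_{\tau\in S_d}(\tau\zeta,\zeta').
\label{tensorproduct}
\end{equation}
Let $\mJ_d\subset V^{\otimes d}$ be the span of the $S_d$-translates of $V^{\otimes(d-2)}\otimes\omega_V$. Its orthogonal space $\mH_d$ consists of the traceless tensors, that is, those killed by the contraction of any two factors.

\begin{lemma}
\label{tensors}
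One has $\cJ_d=[\mJ_d\otimes U^{\otimes d}]$ and $\cH_d=[\mH_d\otimes U^{\otimes d}]$. Moreover $\cP=\cH\oplus\cJ$ if and only if $\mH_\mu\cap\mJ_\mu=0$ for every partition $\mu\subset\Gamma(k|2l)$.
\end{lemma}

\begin{proof}
The first formula is immediate. By (\ref{tensorproduct}), an $S_d$-invariant $\zeta$ has $[\zeta]\in\cH_d$ exactly when it is orthogonal to $\mJ_d\otimes U^{\otimes d}$, which gives the second. Therefore $\cH_d\cap\cJ_d$ is isomorphic to the space of invariants in $(\mH_d\cap\mJ_d)\otimes U^{\otimes d}$. The modules $S^\mu$ are self-dual, so the last claim follows from the hook theorem and (\ref{dims}).
\end{proof}

\section{The range of the Fischer decomposition}
\label{sec:fischer}

We say that the Fischer decomposition holds if $\cP=\cH\oplus\cJ$. By induction on the degree, every polynomial is then a combination of harmonics with coefficients that are polynomials in the $Y_{ab}$. For one even supervector the range of validity is known, and the exceptional cases are described in \cite{Cou,LS}.

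Let $s_{ij}$ be the transposition of two factors of $V^{\otimes d}$. Let $e_{ij}$ be the operator that contracts these factors and inserts $\omega_V$ in their place. Put
\[
D_d=\sum_{i<j}e_{ij},\qquad\kappa_d=\sum_{i<j}s_{ij}.
\]
Both operators commute with $S_d$. The operator $D_d$ kills $\mH_d$ and has its image in $\mJ_d$. The operator $\kappa_d$ acts on $V^{\otimes d}_\mu$ as the sum of contents $\ct(\mu)=\sum_{(i,j)\in\mu}(j-i)$. For the classical groups the spectrum of $D_d$ was used in \cite{BGH} to construct traceless projections. The condition in lemma \ref{singular} below is familiar from the Brauer algebra \cite{DWH}.

For $\bv\in V^{\otimes(d-2)}$ and $i\leq d-2$, the operators $e_{i,d-1}$ and $s_{i,d}$ agree on $\bv\otimes\omega_V$, and so do $e_{i,d}$ and $s_{i,d-1}$. On the same tensor $e_{d-1,d}=M$ and $s_{d-1,d}=1$. This gives
\begin{equation}
(D_d-\kappa_d)(\bv\otimes\omega_V)=\big((D_{d-2}-\kappa_{d-2}+M-1)\bv\big)\otimes\omega_V.
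\label{casimir}
\end{equation}

\begin{lemma}
\label{spectrum}
Every eigenvalue of $D_d$ on $\mJ_\mu$ has the form
\begin{equation}
\sum_{(i,j)\in\mu\setminus\lambda}\Big(j-i+\frac{M-1}{2}\Big)
\label{eigen}
\end{equation}
for a partition $\lambda\subset\mu$ with $|\mu|-|\lambda|$ positive and even.
\end{lemma}

\begin{proof}
We show by induction on $d$ that the eigenvalues of $D_d-\kappa_d$ on $V^{\otimes d}_\mu$ have the form $t(M-1)-\ct(\lambda)$, with $\lambda\subset\mu$ and $|\lambda|=d-2t$, and that $t\geq1$ on $\mJ_\mu$. On the quotient $V^{\otimes d}_\mu/\mJ_\mu$ the operator is the scalar $-\ct(\mu)$. By the branching rule, $\mJ_\mu$ is spanned by translates of the $\mu$-components of tensors $\bv\otimes\omega_V$, where $\bv\in V^{\otimes(d-2)}_\nu$ and $\nu\subset\mu$. We may take for $\bv$ generalized eigenvectors of $D_{d-2}-\kappa_{d-2}$, and then (\ref{casimir}) completes the induction. Adding $\ct(\mu)$ gives (\ref{eigen}).
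\end{proof}

\begin{lemma}
\label{singular}
Let $2p\leq m$, $q\leq n$ and $(2p,q)\neq(m,n)$. Let $\lambda\subset\Gamma(p|q)$, and let the partition $\mu$ be obtained from $\lambda$ by adding two boxes in different columns. If $\ct(\mu)-\ct(\lambda)=1-M$, then $\mH_\mu\cap\mJ_\mu\neq0$.
\end{lemma}

\begin{proof}
Put $d=|\mu|$. Write $V=L\oplus L'\oplus V''$, where $L$ and $L'$ are isotropic of dimension $p|q$ and dual to each other, and $V''\neq0$ is orthogonal to both. Inserting $\omega_V$ in the positions $i,j$ defines a map
\[
\Phi:\bigoplus_{i<j}L^{\otimes(d-2)}\longrightarrow\mJ_d.
\]
It is injective. Indeed, projecting along $L'$ in every factor replaces $\omega_V$ by $\omega_{V''}\neq0$, and the summands are then told apart by the positions of their two factors in $V''$.

So the translates of $L^{\otimes(d-2)}_\lambda\otimes\omega_V$ span the module induced from $S_{d-2}\times S_2$, with $S_2$ acting trivially. By the hook theorem and Pieri's rule, this module contains an element $h\neq0$ of type $\mu$. Since $D_{d-2}$ vanishes on $L^{\otimes(d-2)}$, formula (\ref{casimir}) gives
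\[
D_dh=(M-1+\ct(\mu)-\ct(\lambda))h=0.
\]
All contractions of $h$ lie in $L^{\otimes(d-2)}$, and $D_dh$ is the image under $\Phi$ of the family of these contractions. Hence they all vanish, and $h\in\mH_\mu\cap\mJ_\mu$.
\end{proof}

\begin{theorem}[Fischer decomposition]
\label{fischer}
One has $\cP=\cH\oplus\cJ$ if and only if one of the following holds:
\begin{enumerate}
\item $m\leq1$ or $n=0$;
\item $l=0$ and $M\geq2k-1$;
\item $k=0$ and $M\leq3-4l$;
\item $(k,l)=(1,0)$ and $M$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the criterion of lemma \ref{tensors}, and begin with sufficiency.

In case 1 the finite-dimensional representations of the pair $(G_0,\fg)$ are completely reducible; for $m=1$ see \cite{DH}. As $\mJ_d$ is a quotient of a sum of copies of $V^{\otimes(d-2)}$, there is an equivariant map from $V^{\otimes d}$ to this sum that is injective on $\mJ_d$. By the first fundamental theorem \cite{LZ1}, every $(G_0,\fg)$-equivariant map $V^{\otimes d}\to V^{\otimes(d-2)}$ is a linear combination of Brauer diagrams, that is, of compositions of permutations, contractions and insertions of $\omega_V$. Each such diagram contracts two of the original factors, so it kills $\mH_d$. Thus $\mH_d\cap\mJ_d=0$.

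In the other cases it suffices that (\ref{eigen}) never vanishes for $\mu\subset\Gamma(k|2l)$. In case 2 all terms are non-negative, and only the box $(k,1)$ can give zero. In case 3 all terms are non-positive, and only the box $(1,2l)$ can give zero. In both cases the sum has at least two terms. In case 4 we have $\mu=(d)$ and $\lambda=(d-2t)$, and the sum is $t(M+2d-2t-2)\neq0$.

Now suppose that none of the four conditions holds, so that $m\geq2$ and $n\geq1$. We apply lemma \ref{singular} to the following data.
\[
\begin{array}{l|l|l|l|l}
M&\lambda&\mu&(p,q)&\mu\subset\Gamma(k|2l)\mbox{ if}\\ \hline
2s-2\geq0&(2^{s-1})&(2^s)&(s-1,0)&l\geq1\mbox{ or }M\leq2k-2\\
2s-3>0&(2^{s-2},1)&(2^{s-1},1)&(s-1,0)&l\geq1\mbox{ or }M\leq2k-2\\
-2s<0&(s)&(s+2)&(0,n)&k\geq1\mbox{ or }M>3-4l\\
3-2s<0&(s,s-1)&(s+1,s)&(0,n)&k\geq2\mbox{ or }M>3-4l\\
\mbox{odd, }<0&(2-M)&(3-M,1)&(1,0)&k\geq1\mbox{ and }l\geq1
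\end{array}
\]
In each row the two added boxes lie in different columns, and their contents sum to $1-M$. In the first two rows $2p\leq M+1<m$. In the third row $s=n-m/2\leq n$. In the last two rows $m\geq3$, which gives $s\leq n$ in the fourth and $2p<m$ in the fifth. So the hypotheses of the lemma are met. The first two rows cover $M\geq0$, the third covers negative even $M$, and the last two cover negative odd $M$.
\end{proof}

In particular, for $m\geq2$ and $n\geq1$ the decomposition fails for every $M$ as soon as $k\geq1$ and $l\geq1$. Theorem \ref{fischer} is not needed for the proof of theorem \ref{main}.

\section{Integration over a Stiefel supermanifold}
\label{sec:problem}

The Stiefel supermanifold is defined by the equations $Y_{ab}=g_{ab}$. Let $\cI$ be the ideal generated by the $Y_{ab}-g_{ab}$, and put $\cA=\cP/\cI$. For $k\leq m$ and $l\leq n$ this is the algebra of polynomial functions on $OSp(m|2n)/OSp(m-k|2n-2l)$.

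\begin{definition}
\label{defint}
An integration is a linear functional $T:\cP\to\mC$ such that $T(Y_{ab}f)=g_{ab}T(f)$ for all $a$, $b$ and $f\in\cP$. It is called $G_0$-invariant if $T\circ g=T$ for all $g\in G_0$. It is called $OSp$-invariant if in addition $T\circ X=0$ for all $X\in\fg$.
\end{definition}

In contrast with \cite{DES}, invariance is not part of the definition. The integrations are just the linear functionals on $\cA$. We will prove the following count.

\begin{theorem}
\label{count}
If $k>m$ or $l>n$, the only integration is zero. If $k\leq m$ and $l\leq n$, the $G_0$-invariant integrations form a space of dimension
\begin{equation}
4^{kl}\prod_{1\leq i\leq j\leq k}\frac{2n-2l+i+j}{i+j}\prod_{0\leq i<j\leq2l-1}\frac{m-k+i+j}{i+j},
\label{dimension}
\end{equation}
and the $OSp$-invariant ones form a subspace of dimension at most one.
\end{theorem}

For the supersphere, (\ref{dimension}) equals $n+1$, the number found in \cite{DES}. The last assertion is an algebraic version of the known uniqueness of invariant integrals \cite{AH,Cou,SZ}. We prove it because we need it for arbitrary functionals on $\cA$.

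Let $\fn\subset\cA$ be the ideal generated by the odd elements. It is nilpotent. The even generators of $\cP$ are co-ordinates on the space of even linear maps $\alpha:U\to V$, through $v\otimes u\mapsto(v,\alpha u)$. Modulo $\fn$ the equations say that $\alpha$ is an isometry. Their differential is surjective at every solution, because an isometry is injective. Hence $\cA/\fn$ is the co-ordinate ring $\mC[\cX]$ of the smooth affine variety $\cX$ of even isometries $U\to V$.

If $k>m$ or $l>n$, then $\cX$ is empty. So $\cA=\fn$, and therefore $\cA=0$. Assume from now on that $k\leq m$ and $l\leq n$. By Witt's theorem $G_0$ is transitive on $\cX$, with stabilizer $K=O(m-k)\times Sp(2n-2l)$.

The $\mC[\cX]$-module $E=\fn/\fn^2$ is generated by the odd generators of $\cP$, with the odd $Y_{ab}$ as relations. Being $G_0$-equivariant, it is the module of sections of a vector bundle on $\cX$, say of rank $r$. Its fibre at $\alpha$ is dual to
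\[
F_\alpha=\{\varphi:U\to V\mbox{ odd}\;|\;(\varphi u,\alpha u')+(-1)^{|u|}(\alpha u,\varphi u')=0\mbox{ for all homogeneous }u,u'\},
\]
where $\varphi$ pairs with $v\otimes u$ as $(-1)^{|v|}(v,\varphi u)$. Identify $U$ with $\alpha(U)$. Then $F_\alpha=\osp(U)_1\oplus\mathrm{Hom}(U,U^\perp)_1$, so as a $K$-module
\begin{equation}
F_\alpha\cong\mC^{2kl}\oplus(\mC^k\otimes\mC^{2n-2l})\oplus(\mC^{2l}\otimes\mC^{m-k}),
\label{fibre}
\end{equation}
with trivial action on $\mC^{2kl}$, $\mC^k$ and $\mC^{2l}$. The map $\fg_1\to F_\alpha$, $X\mapsto X\alpha$, is onto. This is clear for the summand $\osp(U)_1$, and a map $U\to U^\perp$ extends to an element of $\fg$ by minus its adjoint on $U^\perp$.

\begin{lemma}
\label{graded}
One has $\fn^j/\fn^{j+1}\cong\Lambda^jE$ for all $j$, and
\begin{equation}
\fn^j\subset\fg_1\cdot\fn^{j+1}+\fn^{j+1},\qquad0\leq j<r.
\label{descend}
\end{equation}
\end{lemma}

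\begin{proof}
Multiplication gives a surjection $\Lambda E\to\bigoplus_j\fn^j/\fn^{j+1}$. An element $X\in\fg_1$ maps $\fn^{j+1}$ into $\fn^j$, and induces a $\mC[\cX]$-linear superderivation of degree $-1$ on the right-hand side. This derivation lifts to $\Lambda E$ as the interior product $\iota_X$ with the section $\alpha\mapsto-X\alpha$. At each point these sections span $F_\alpha$.

The kernel of the surjection is graded, stable under all $\iota_X$, and zero in degree $0$. No non-zero element of positive degree is killed by all $\iota_X$, so the kernel is zero. For $j<r$, the submodule $\sum_X\iota_X\Lambda^{j+1}E$ maps onto every fibre of $\Lambda^jE$. It therefore equals $\Lambda^jE$, which is (\ref{descend}).
\end{proof}

\begin{proof}[Proof of theorem \ref{count}]
The group $G_0$ is reductive and acts rationally on $\cA$. So the invariant functionals on a subquotient of $\cA$ form the dual of its space of invariants, and taking invariants is exact. Evaluation at $\alpha$ identifies $(\Lambda^jE)^{G_0}$ with $(\Lambda^jF_\alpha^*)^K$. By lemma \ref{graded}, the $G_0$-invariant integrations thus have dimension $\dim(\Lambda F_\alpha^*)^K$.

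We evaluate this with (\ref{fibre}) and skew Howe duality \cite{Howe}. The $Sp(2n')$-invariants in $\Lambda(\mC^k\otimes\mC^{2n'})$ form the irreducible $\mathfrak{sp}(2k)$-module of highest weight $(n',\ldots,n')$. The $O(m')$-invariants in $\Lambda(\mC^{2l}\otimes\mC^{m'})$ form an irreducible $\mathfrak{so}(4l)$-module of highest weight $(m'/2,\ldots,m'/2,\pm m'/2)$. Weyl's dimension formula gives (\ref{dimension}).

By (\ref{descend}), an $OSp$-invariant integration that vanishes on $\fn^r$ vanishes on $\cA$. Its restriction to $\fn^r\cong\Lambda^rE$ is $G_0$-invariant, and $\dim(\Lambda^rF_\alpha^*)^K\leq1$.
\end{proof}

\section{The Pizzetti integral}
\label{sec:pizzetti}

Throughout this section $k\leq m$ and $l\leq n$.

\subsection{Zonal polynomials in the Laplace operators}

Let $\cM_d$ be the set of perfect matchings of $\{1,\ldots,2d\}$. The union of $\pi,\sigma\in\cM_d$ consists of loops of lengths $2\rho_1,2\rho_2,\ldots$, for a partition $\rho=\rho(\pi,\sigma)$ of $d$. Let $G_d(z)$ be the matrix whose $(\pi,\sigma)$-entry is $z$ raised to the number of loops.

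We use the following facts from \cite[VII.2]{Mac}; see also \cite[sections 3 and 4]{CM}. The $S_{2d}$-module $\mC\cM_d$ is the multiplicity-free sum of the $S^{2\lambda}$ with $|\lambda|=d$, where $2\lambda=(2\lambda_1,2\lambda_2,\ldots)$. If $E_\lambda$ is the orthogonal projection onto $S^{2\lambda}$, then
\begin{equation}
G_d(z)=\sum_{|\lambda|=d}Z_\lambda(z)E_\lambda,\qquad Z_\lambda(z)=\prod_{(i,j)\in\lambda}(z+2j-i-1).
\label{gram}
\end{equation}
The zonal polynomials $C_\lambda$, normalized by $\sum_{|\lambda|=d}C_\lambda=p_1^d$, are given in terms of power sums by
\begin{equation}
C_\lambda=\sum_{\sigma\in\cM_d}E_\lambda(\pi,\sigma)\,p_{\rho(\pi,\sigma)}\qquad\mbox{for any }\pi\in\cM_d.
\label{zonal}
\end{equation}

Let $\omega^V_\pi\in V^{\otimes2d}$ have a copy of $\omega_V$ on each pair of $\pi$. Let $\beta^V_\pi=(\omega^V_\pi,\cdot)$ be the functional that contracts all pairs of $\pi$. We use the same notation for $U$. The maps $b_V:\pi\mapsto\beta^V_\pi$ and $b_U:\pi\mapsto\beta^U_\pi$ on $\mC\cM_d$ are $S_{2d}$-equivariant.

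For $\pi,\sigma\in\cM_r$ forming a single loop we put $p_r(Y)=[\omega^V_\pi\otimes\omega^U_\sigma]$. This is $\mathrm{tr}\,Y^r$ if $l=0$, and the corresponding supertrace in general. Replacing each $p_r$ in (\ref{zonal}) by $p_r(Y)$ gives a polynomial $C_\lambda(Y)$ in the $Y_{ab}$. We set $C_\lambda(\Delta)=\partial_{C_\lambda(Y)}$, which is the same polynomial in the $\Delta_{ab}$, and
\[
\Lambda_\lambda(f)=\frac{1}{2^d\,d!}\,(C_\lambda(\Delta)f)(0),\qquad d=|\lambda|.
\]
This functional vanishes in all degrees other than $2d$. For arbitrary $\pi,\sigma$ one has $[\omega^V_\pi\otimes\omega^U_\sigma]=p_{\rho(\pi,\sigma)}(Y)$. Now sum (\ref{zonal}) over the $(2d)!/(2^dd!)$ matchings $\pi$. Using (\ref{tensorproduct}) and the $S_{2d}$-invariance of $E_\lambda$, we obtain
\begin{equation}
\Lambda_\lambda[\bv\otimes\bu]=\sum_{\pi,\sigma\in\cM_d}E_\lambda(\pi,\sigma)\,\beta^V_\pi(\bv)\,\beta^U_\sigma(\bu),\qquad\bv\in V^{\otimes2d},\ \bu\in U^{\otimes2d}.
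\label{weingarten}
\end{equation}

The next lemma is a form of the second fundamental theorem for the orthosymplectic supergroup, compare \cite{LZ2}. We include a short proof.

\begin{lemma}
\label{nonzero}
If $\lambda\not\subset\Gamma(k|l)$, then $b_U$ vanishes on $S^{2\lambda}$. If $\lambda\subset\Gamma(k|l)$, then $\Lambda_\lambda\neq0$.
\end{lemma}

\begin{proof}
The condition $\lambda\subset\Gamma(k|l)$ is equivalent to $2\lambda\subset\Gamma(k|2l)$, so the first claim follows from the hook theorem.

Let $\lambda\subset\Gamma(k|l)$ and fix $\pi\in\cM_d$. The vectors in $(U^*)^{\otimes2d}$ fixed by the stabilizer of $\pi$ form the $\mathfrak{gl}(U)$-module $B=S^d(S^2U^*)$. Here $\beta^U_\pi$ corresponds to $\beta^d$, with $\beta$ the form on $U$. This vector generates $B$. Indeed, $\mathfrak{gl}(U)\beta=S^2U^*$, and the identity
\[
X(\beta^{d-j}y)=(d-j)\beta^{d-j-1}(X\beta)y+\beta^{d-j}Xy,\qquad X\in\mathfrak{gl}(U),\ y\in S^j(S^2U^*),
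\]
shows by induction on $j$ that the submodule it generates contains $\beta^{d-j}S^j(S^2U^*)$ for all $j\leq d$.

The projection onto the $2\lambda$-isotypic component commutes with $\mathfrak{gl}(U)$. It is non-zero on $B$, because $S^{2\lambda}$ occurs in $(U^*)^{\otimes2d}$ and contains a non-zero vector fixed by the stabilizer of $\pi$. So it does not kill $\beta^U_\pi$. Thus $b_U$ is non-zero, hence injective, on $S^{2\lambda}$. The same holds for $b_V$, since $\Gamma(k|l)\subset\Gamma(m|n)$. For a real orthonormal basis $y_i$ of $S^{2\lambda}$, the functional (\ref{weingarten}) is $\sum_ib_V(y_i)\otimes b_U(y_i)$, which is not zero.
\end{proof}

\subsection{Construction of the integral}

Consider the boxes of $\Gamma(k|l)$ at which a factor of (\ref{gram}) vanishes for $z=M$:
\[
\cZ=\{(i,j)\in\Gamma(k|l)\;|\;M+2j-i-1=0\}.
\]
Writing $j=n-s$, one finds
\begin{equation}
\cZ=\{(m-2s-1,\,n-s)\;|\;\delta'\leq s<\delta\},
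\label{boxes}
\end{equation}
where $\delta=\min(\lfloor m/2\rfloor,n)$ and $\delta'=\min(\lfloor(m-k)/2\rfloor,n-l)$ are the defects of $\osp(m|2n)$ and $\osp(m-k|2n-2l)$. Let $R$ be the smallest partition containing $\cZ$. It is empty if $\delta'=\delta$. Otherwise it is the rectangle with $m-2\delta'-1$ rows and $n-\delta'$ columns. In both cases $R\subset\Gamma(k|l)$.

\begin{definition}[Pizzetti integral]
For $f\in\cP$ we put
\begin{equation}
\int_{\St}f=\sum_{R\subset\lambda\subset\Gamma(k|l)}\frac{a_\lambda}{2^{|\lambda|}\,|\lambda|!}\,(C_\lambda(\Delta)f)(0),\qquad
a_\lambda=\prod_{(i,j)\in\lambda\setminus\cZ}\frac{1}{M+2j-i-1}.
\label{pizzetti}
\end{equation}
\end{definition}

Only finitely many terms contribute for a given $f$, and no denominator vanishes.

\begin{theorem}
\label{exists}
The functional $\int_{\St}$ is a non-zero integration. The lowest degree in which it does not vanish is $2|R|$, and
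\[
p\neq q\qquad\Longrightarrow\qquad\int_{\St}\cH_p\cH_q=0.
\]
\end{theorem}

\begin{proof}
There are no terms of degree below $2|R|$. In degree $2|R|$ the only term is $a_R\Lambda_R$, and it is non-zero by lemma \ref{nonzero}.

If $p\neq q$, every perfect matching of $p+q$ points has a pair among the first $p$ points or among the last $q$ points. So every $\beta^V_\pi$ kills $\mH_p\otimes\mH_q$. Orthogonality follows from lemma \ref{tensors} and formula (\ref{weingarten}).

It remains to verify definition \ref{defint}. Let $\epsilon:\mC\cM_{d-1}\to\mC\cM_d$ add the pair $\{2d-1,2d\}$. Define $\gamma_z:\mC\cM_d\to\mC\cM_{d-1}$ as follows. If $\pi$ contains this pair, remove it and multiply by $z$. Otherwise remove the points $2d-1$ and $2d$, and join their partners. Counting loops gives $\epsilon^TG_d(z)=G_{d-1}(z)\gamma_z$. For generic $z$, the Weingarten matrices $W_d(z)=G_d(z)^{-1}$ therefore satisfy the familiar recursion
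\begin{equation}
\gamma_zW_d(z)=W_{d-1}(z)\,\epsilon^T.
\label{recursion}
\end{equation}
We now specialize only the second matching, and put
\[
\Psi_d(z)=(z-M)^{|\cZ|}\sum_{\pi,\sigma}W_d(z)(\pi,\sigma)\;\pi\otimes\beta^U_\sigma\ \in\ \mC\cM_d\otimes(U^{\otimes2d})^*.
\]
Since $\beta^U_{\epsilon\sigma}=\beta^U_\sigma\otimes\beta$, with $\beta$ the form on $U$, equation (\ref{recursion}) gives
\begin{equation}
(\gamma_z\otimes1)\Psi_d(z)=\Psi_{d-1}(z)\otimes\beta.
\label{recursion2}
\end{equation}

By (\ref{gram}) we have $W_d(z)=\sum_\lambda Z_\lambda(z)^{-1}E_\lambda$. By lemma \ref{nonzero}, only the partitions $\lambda\subset\Gamma(k|l)$ contribute to $\Psi_d(z)$. For these, $Z_\lambda(z)$ vanishes at $M$ to order $|\lambda\cap\cZ|$. Hence $(z-M)^{|\cZ|}/Z_\lambda(z)$ is regular at $M$, with value $a_\lambda$ if $R\subset\lambda$ and value $0$ otherwise. So $\Psi_d$ is regular at $M$, and (\ref{recursion2}) holds at $z=M$. Moreover, by (\ref{weingarten}), $(b_V\otimes1)\Psi_d(M)$ is the functional $\bv\otimes\bu\mapsto\int_{\St}[\bv\otimes\bu]$.

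Let $f=[\bv\otimes\bu]\in\cP_{2d-2}$. Then $fY_{ab}=[(\bv\otimes\omega_V)\otimes(\bu\otimes u_a\otimes u_b)]$, and
\[
\beta^V_\pi(\bv\otimes\omega_V)=b_V(\gamma_M\pi)(\bv).
\]
Therefore (\ref{recursion2}) at $z=M$ gives $\int_{\St}fY_{ab}=g_{ab}\int_{\St}f$. For $f$ of odd degree both sides are zero. Thus $\int_{\St}$ vanishes on $\cI$.
\end{proof}

In particular the volume $\int_{\St}1$ is non-zero exactly when the two defects agree. Volumes of homogeneous supermanifolds have been studied by other methods in \cite{Vor,SS}.

\subsection{Two special cases}

\textbf{Even frames.} Let $l=0$. For $\lambda$ with at most $k$ rows,
\[
Z_\lambda(z)=2^{|\lambda|}\prod_{i=1}^k\frac{\Gamma(\lambda_i+\frac{z-i+1}{2})}{\Gamma(\frac{z-i+1}{2})}.
\]
The function $\prod_{i=1}^k\Gamma(\frac{z-i+1}{2})$ has a pole of order exactly $|\cZ|$ at $M$. Hence, for every $M$, the integral (\ref{pizzetti}) is a non-zero multiple of
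\[
\sum_{\lambda\subset\Gamma(k|0)}\frac{(C_\lambda(\Delta)f)(0)}{4^{|\lambda|}\,|\lambda|!\,\prod_{i=1}^k\Gamma\big(\lambda_i+\frac{M-i+1}{2}\big)}.
\]
For $n=0$ this is the operator form of the expansion in \cite{James}. For $k=1$ it is the integral of \cite{DS,DES}, up to the factor $2\pi^{M/2}$.

\medskip
\noindent
\textbf{The supergroup.} Let $U=V$. Then $\cA$ is the algebra of regular functions on $OSp(m|2n)$, and the generators of $\cP$ are the matrix entries. By theorem \ref{main} below, $\int_{\St}$ is the invariant integral, up to a constant. For $\bv,\bu\in V^{\otimes2d}$ we obtain the Weingarten formula
\[
\int_{OSp(m|2n)}[\bv\otimes\bu]=\sum_{\substack{|\lambda|=d\\ R\subset\lambda\subset\Gamma(m|n)}}a_\lambda\sum_{\pi,\sigma\in\cM_d}E_\lambda(\pi,\sigma)\,\beta^V_\pi(\bv)\,\beta^V_\sigma(\bu).
\]
If $m\geq2$ and $n\geq1$, then $R$ has $m-1$ rows and $n$ columns. So all monomials of degree less than $2n(m-1)$ in the matrix entries have integral zero, and this bound is sharp. For $OSp(2|2)$, for instance, the series (\ref{pizzetti}) starts with the operators
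\[
\tfrac12\,p_1(\Delta)+\tfrac1{16}\big(2p_2(\Delta)-p_1(\Delta)^2\big)+\cdots.
\]

\section{Characterization by orthogonality}
\label{sec:unique}

\begin{definition}
An integration $T$ is called orthogonal if $T(\cH_p\cH_q)=0$ whenever $p\neq q$.
\end{definition}

The following theorem replaces both the Fischer decomposition and the invariance hypothesis.

\begin{theorem}
\label{symmetry}
Every orthogonal integration is $OSp$-invariant.
\end{theorem}

\begin{proof}
Put $\cK=\cI+\sum_{p\neq q}\cH_p\cH_q$. This subspace is graded by parity and stable under $G_0$ and $\fg$. The orthogonal integrations are the functionals on $\cP/\cK$, so we must show that $G_0$ and $\fg$ act trivially on this quotient.

Let $\cP^+$ be the subalgebra generated by the $\theta_{ja}$, and $\cP^-$ the one generated by the $\theta'_{ja}$. Then $\cP=\cP^b\cP^+\cP^-$. Modulo $\cI$ we have $Y^b_{ab}\equiv g_{ab}-Y^f_{ab}$, which lies in $\cP^+\cP^-$. By lemma \ref{bosonic}, the space $\cP/\cI$ is therefore spanned by the products
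\[
h\phi\psi,\qquad h\in\cH^b_d,\quad\phi\in\cP^+_r,\quad\psi\in\cP^-_s,
\]
with $h$, $\phi$ and $\psi$ of definite parity.

Each term of $\Delta^f_{ab}$ differentiates once with respect to a variable $\theta$ and once with respect to a variable $\theta'$. So $\Delta^f_{ab}$ kills $\cP^b\cP^+$ and $\cP^b\cP^-$. It follows that $\phi$, $\psi$, $h\phi$ and $h\psi$ are all harmonic. This gives two ways of writing our element as a product of harmonics:
\[
h\phi\psi=(h\phi)\,\psi\in\cH_{d+r}\cH_s,\qquad h\phi\psi=\pm\phi\,(h\psi)\in\cH_r\cH_{d+s}.
\]
It lies in $\cK$ unless $d+r=s$ and $r=d+s$, that is, unless $d=0$ and $r=s$. Hence $\cP/\cK$ is spanned by the images of the spaces $\cP^+_r\cP^-_r$.

The group $O(m)$ fixes these spaces pointwise, so it acts trivially on $\cP/\cK$. This finishes the proof if $n=0$. If $n\geq1$, define $X_0\in\fg$ by
\[
X_0v_i=0,\qquad X_0w_j=w_j,\qquad X_0w'_j=-w'_j.
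\]
It acts on $\cP^+_r\cP^-_s$ as $r-s$, hence as zero on $\cP/\cK$. The kernel of the representation of $\fg$ on $\cP/\cK$ is thus a non-zero ideal. As $\fg$ is simple, it acts as zero. Finally $Sp(2n)$ is connected, so it acts trivially as well.
\end{proof}

\begin{remark}
Where the Fischer decomposition holds, $\cA$ is spanned by harmonics, and the conditions $T(\cH_d)=0$ for $d>0$ already determine $T$ up to a constant. In general they do not. Take $(k,l)=(1,0)$, $M=-2$ and $m\geq2$, so that $R=(2)$, and put $T(f)=\int_{\St}x_{11}f$. By theorem \ref{exists}, this integration kills every $\cH_d$. But $T(x_{11}^3)=-3/2$, so $T$ is not a multiple of $\int_{\St}$.
\end{remark}

We arrive at the main result.

\begin{theorem}
\label{main}
Let $m,n,k,l\geq0$ with $(k,l)\neq(0,0)$, and let $T:\cP\to\mC$ be a linear functional such that
\[
T(Y_{ab}f)=g_{ab}T(f)\qquad\mbox{for all }a,b\mbox{ and all }f\in\cP.
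\]
If $k>m$ or $l>n$, then $T=0$. If $k\leq m$ and $l\leq n$, the following are equivalent:
\begin{enumerate}
\item $T(\cH_p\cH_q)=0$ whenever $p\neq q$;
\item $T$ is invariant under $O(m)\times Sp(2n)$ and $\osp(m|2n)$;
\item $T$ is a scalar multiple of the non-zero integration
\[
\int_{\St}f=\sum_{R\subset\lambda\subset\Gamma(k|l)}\frac{(C_\lambda(\Delta)f)(0)}{2^{|\lambda|}\,|\lambda|!\,\prod_{(i,j)\in\lambda\setminus\cZ}(M+2j-i-1)},
\]
with $\cZ$ given by (\ref{boxes}) and $R$ the smallest partition containing $\cZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is part of theorem \ref{count}. By theorem \ref{exists}, 3 implies 1, and by theorem \ref{symmetry}, 1 implies 2. In particular $\int_{\St}$ is a non-zero $OSp$-invariant integration. By theorem \ref{count} it spans the space of these integrations, so 2 implies 3.
\end{proof}

\end{document}
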